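\documentclass[a4paper,leqno]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gc}{g^c}
\newcommand{\gsc}{g^{sc}}
\newcommand{\dhalf}{\lfloor d/2\rfloor}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cor}{\mathcal{C}^{\mathrm{or}}}
\newcommand{\gr}{\operatorname{gr}}

\title{Lower bounds for the $g$-vectors of edge-orientable cubical polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How negative can an entry of the cubical $g$-vector of a polytope be? The Cubical Generalized Lower Bound Conjecture says that no entry is negative; equivalently, each of two consecutive entries is bounded in absolute value by their sum. We prove this bound up to a factor depending only on the dimension, for all entries and all edge-orientable cubical polytopes. This gives a new outer bound for the cone spanned by their $g$-vectors, which contains the nonnegative orthant by a theorem of Adin, Kalmanovich and Nevo. We also bound any negative entry by a sum over the edges at which a zone meets itself.
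\end{abstract}

\section{Introduction}

Let $Q$ be a cubical $d$-polytope, that is, one whose facets are combinatorial cubes. We assume $d\ge4$ throughout. Adin~\cite{Adin} showed that the face numbers of $Q$ carry the same information as its cubical $g$-vector $\gc(Q)=(\gc_1,\dots,\gc_{\dhalf})$. Write $\C_d$ for the closed convex cone spanned by these vectors, and $\A_d$ for the nonnegative orthant of $\R^{\dhalf}$. Following a question of Adin, Babson, Billera and Chan~\cite{BBC} conjectured that $\C_d=\A_d$.

Adin, Kalmanovich and Nevo~\cite{AKN} proved that $\C_d$ contains every unit vector $e_k$, so that $\A_d\subseteq\C_d$. Adiprasito, Kalmanovich and Nevo~\cite{AdKN} then showed that the rays through $g$-vectors are dense in $\A_d$. Less is known about the opposite inclusion. Blind and Blind~\cite{BB} proved $\gc_1\ge0$, the last entry is nonnegative when $d$ is odd (see Klee~\cite{Klee}), and Folkerts~\cite{Fol} recently proved $\gc_2\ge0$. This settles $d\le5$ and $d=7$. For the other entries, the simplicial $g$-theorem applied to the vertex figures gives
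\begin{equation}\label{eq:known}
\gc_k+\gc_{k+1}\ge0\qquad(1\le k<\dhalf).
\end{equation}
These inequalities allow a large negative entry between two positive entries of the same size.

To measure the distance between~\eqref{eq:known} and the conjecture, put, for $0\le\lambda\le1$,
\[
\A_d(\lambda)=\left\{x\in\R^{\dhalf}\;\middle|\;x_k+\lambda x_{k+1}\ge0\ \text{ and }\ \lambda x_k+x_{k+1}\ge0\ \text{ for }1\le k<\dhalf\right\}.
\]
Then~\eqref{eq:known} reads $\C_d\subseteq\A_d(1)$, and the conjecture reads $\C_d\subseteq\A_d(0)$.

A cubical polytope is \emph{edge-orientable}~\cite{Het} if its edges can be directed so that opposite edges of every square point the same way. Not all cubical polytopes are edge-orientable~\cite{SZ}. Those used in~\cite{AKN} are, since each is stacked or has a boundary isomorphic to a subcomplex of a cube. Hence the closed convex cone $\Cor_d$ spanned by the $g$-vectors of edge-orientable cubical $d$-polytopes contains $\A_d$. Our main result bounds it from outside, with $\lambda<1$.

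\begin{theorem}\label{thm:main}
For every edge-orientable cubical $d$-polytope and every $1\le k<\dhalf$,
\[
\min\{\gc_k,\gc_{k+1}\}\ \ge\ -4^d\,(\gc_k+\gc_{k+1}).
\]
Thus $\A_d\subseteq\Cor_d\subseteq\A_d(\lambda_d)$, where $\lambda_d=4^d/(4^d+1)$.
\end{theorem}

So consecutive entries cannot cancel, even in the limit. The faces that~\eqref{eq:known} cuts out of $\Cor_d$ lie in coordinate subspaces, as the conjecture predicts.

\begin{corollary}\label{cor:faces}
If $x\in\Cor_d$ and $x_k+x_{k+1}=0$, then $x_k=x_{k+1}=0$. Each $e_k$ spans an exposed ray of $\Cor_d$, except possibly when $d=2k+2$.
\end{corollary}

Our second result shows where a negative entry would have to come from. A \emph{zone} is a class of the equivalence relation on edges generated by being opposite in a square. Call an edge \emph{singular} if it shares an endpoint with another edge of its zone. Each square containing an edge $e$ has a \emph{second zone}, that of its two edges adjacent to $e$. Let $s(e)$ be the number of squares containing $e$ minus the number of their distinct second zones, and let $Q/e$ be the edge figure.

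\begin{theorem}\label{thm:singular}
For every edge-orientable cubical $d$-polytope $Q$ and every $2\le k\le\dhalf$,
\[
\gc_k(Q)\ \ge\ -\sum_{e\ \mathrm{singular}}2^{s(e)+1}\,g_{k-1}(Q/e).
\]
In particular, $\gc(Q)\in\A_d$ if the figure of every singular edge is a stacked polytope.
\end{theorem}

Zones may cross and touch themselves arbitrarily in both theorems. We do not prove the conjecture: we assume edge-orientability, and our $\lambda_d$ is close to $1$, while the conjecture asks for $0$.

Both proofs compare $\gc(Q)$ with the Morse numbers of an orientation, in the sense of Bestvina and Brady~\cite{BeBr}. For Theorem~\ref{thm:main} we use the geometry of $Q$ to build a differential on the sum of the face rings of its vertex figures. For Theorem~\ref{thm:singular} we interpolate between an orientation and independent coin tosses at the vertices. Averaging Betti numbers of induced subcomplexes of links goes back to Bagchi and Datta~\cite{BD}, and bounding such averages through Hochster's formula goes back to Murai~\cite{Mur}. Morse functions obtained by reversing walls appear in~\cite{JNW}.

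Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:koszul} contains the estimates we need for simplicial polytopes. The differential is constructed in Section~\ref{sec:complex} and applied to Theorem~\ref{thm:main} in Section~\ref{sec:cone}. Theorem~\ref{thm:singular} is proved in Section~\ref{sec:singular}, and Section~\ref{sec:remarks} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Filtered complexes}

Our cochain complexes are real, nonnegatively graded, and finite-dimensional in each degree. Put $b_j(C)=\dim H^j(C)$. The {\bf truncated Euler characteristic} of a sequence $a=(a_0,a_1,\dots)$ is
\[
\chi_j(a)=a_j-a_{j-1}+\dots+(-1)^ja_0,
\]
and $\chi_j(C)$ means $\chi_j(b(C))$. A simplicial complex $\Gamma$ stands for its augmented cochain complex, graded by the cardinality of faces. Thus $b_j(\Gamma)=\dim\widetilde H^{j-1}(\Gamma;\R)$. The subcomplex induced on a vertex set $S$ is $\Gamma[S]$.

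\begin{lemma}\label{lem:filter}
If $C$ has a filtration by subcomplexes that is finite in each degree, then
\[
b_j(C)\le b_j(\gr C)\qquad\text{and}\qquad
0\le\chi_j(\gr C)-\chi_j(C)\le\min\{b_j(\gr C),\,b_{j+1}(\gr C)\}.
\]
\end{lemma}
\begin{proof}
Let $q_j\ge0$ be the drop in the rank of the differential $C^j\to C^{j+1}$ on passing to $\gr C$, and let $q_{-1}=0$. Then $b_j(\gr C)=b_j(C)+q_{j-1}+q_j$, and so $\chi_j(\gr C)-\chi_j(C)=q_j$.
\end{proof}

\subsection{Cubical polytopes and orientations}

Faces of $Q$ are always proper and nonempty. The {\bf link} $\Delta_v$ of a vertex $v$ is the simplicial complex formed by the sets of edges at $v$ that lie in a common face. It is the boundary complex of the vertex figure $Q/v$, a simplicial $(d-1)$-polytope. The link $\Delta_e$ of an edge $e$ has the squares containing $e$ as its vertices, and is the boundary complex of the simplicial $(d-2)$-polytope $Q/e$. We identify it with the link of $e$ in $\Delta_v$, for either endpoint $v$.

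Let $g_j$ denote the usual simplicial $g$-numbers. The {\bf short} and {\bf long cubical $g$-vectors} are given by
\begin{equation}\label{eq:gc}
\gsc_j=\sum_v g_j(Q/v),\qquad \gc_{j+1}=\chi_j(\gsc)-(-1)^j2^d\qquad(0\le j<\dhalf);
\end{equation}
see~\cite[Section 5]{AKN}. In particular $\gsc_k=\gc_k+\gc_{k+1}$ for $1\le k<\dhalf$.

An orientation of the edges is {\bf parallel} if opposite edges of every square point the same way. Each $m$-face is then oriented like the standard cube $[0,1]^m$, with one {\bf source} and one {\bf sink}. Let $U_v$ be the set of edges leaving $v$. The {\bf Morse numbers} of the orientation are
\[
\mu_j=\sum_v b_j(\Delta_v[U_v]).
\]

\begin{lemma}\label{lem:morse}
For a parallel orientation, $\chi_j(\mu)\ge(-1)^j$ for $0\le j<d-1$.
\end{lemma}
\begin{proof}
The cochain with value $1$ on each directed edge is a cocycle on the sphere $\partial Q$, so it is the coboundary of a height function on the vertices. Filter the cellular cochain complex of $\partial Q$ by the height of the source of a face. The associated graded complex is $\bigoplus_v\Delta_v[U_v]$, and Lemma~\ref{lem:filter} applies.
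\end{proof}

\section{Koszul complexes of simplicial polytopes}\label{sec:koszul}

Let $M$ be a finitely generated, nonnegatively graded module over a polynomial ring, and let $\theta=(\theta_1,\dots,\theta_r)$ be a list of linear forms. The {\bf Koszul complex} $K(\theta;M)$ is $M\otimes\bigwedge\R^r$ with differential $f\otimes\alpha\mapsto\sum_i\theta_if\otimes\varepsilon_i\wedge\alpha$, where the $\varepsilon_i$ form the standard basis. \emph{We grade it by the degree in $M$ alone.} An invertible linear change of the list gives an isomorphic complex.

Suppose that $s$ more forms $\eta$ are appended. Filtering by the exterior degree in the new generators gives $2^s$ copies of $K(\theta;M)$, so by Lemma~\ref{lem:filter}
\begin{equation}\label{eq:append}
b_j(K(\theta,\eta;M))\le2^sb_j(K(\theta;M)),\qquad
\chi_j(K(\theta,\eta;M))\le2^s\chi_j(K(\theta;M)).
\end{equation}

Now let $P$ be a simplicial $n$-polytope with vertex set $W$, boundary complex $\Delta$, and face ring $\R[\Delta]$ in the variables $x_w$. Let $p_w\in\R^{n+1}$ generate the rays of a cone over $P$, and put $\theta_i=\sum_wp_{w,i}\,x_w$ for $1\le i\le n+1$. After rescaling the variables and changing coordinates, we may assume that $p_w=(w,1)$ and that $0$ is interior to $P$.

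The hard Lefschetz theorem for polytopes~\cite{Sta,McM} then says the following. The sequence $\theta_1,\dots,\theta_n$ is regular, the quotient $A=\R[\Delta]/(\theta_1,\dots,\theta_n)$ has $\dim A_j=h_j(P)$, and $\theta_{n+1}^{\,n-2j}\colon A_j\to A_{n-j}$ is bijective for $j\le n/2$. By regularity, $b_j(K(\theta;\R[\Delta]))$ is the dimension of the cokernel of $\theta_{n+1}\colon A_{j-1}\to A_j$ plus that of the kernel of $\theta_{n+1}\colon A_j\to A_{j+1}$. Hence
\begin{equation}\label{eq:HL}
b_j(K(\theta;\R[\Delta]))=\begin{cases}g_j(P),&j<n/2;\\ 2g_j(P),&j=n/2.\end{cases}
\end{equation}

Parts (a) and (b) of the next lemma follow the method of~\cite{Mur}. Part (c) is a weak form of a theorem of Adiprasito~\cite{Adip}; we include a short proof.

\begin{lemma}\label{lem:induced}
Let $\E$ denote the mean over all subsets $S\subseteq W$.
\begin{enumerate}[(a)]
\item $\E\,\chi_j(\Delta[S])\le2^{-n-1}\chi_j(g(P))$ for $j<n/2$.
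\item $\E\,b_j(\Delta[S])\le2^{-n}g_j(P)$ for $j\le n/2$.
\item $b_j(\Delta[S])\le2^{n+1}g_j(P)$ for $j<n/2$ and every $S\subseteq W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Hochster's formula~\cite{Hoc} states that the Koszul complex of $\R[\Delta]$ on all the variables has $b_j=\sum_{S\subseteq W}b_j(\Delta[S])$. Extend $\theta$ by $|W|-n-1$ forms to a basis of the linear forms. Then~\eqref{eq:append} and~\eqref{eq:HL} give (a) and (b).

For (c), put $\Gamma=\Delta[S]$ and write $\theta=\theta'+\theta''$, where $\theta'$ involves the variables in $S$ and $\theta''$ the others. The differential of $K(\theta',\theta'';\R[\Delta])$ preserves the degree in the variables outside $S$ minus the exterior degree in the generators belonging to $\theta''$. The summand on which this difference is $-n-1$ is $K(\theta';\R[\Gamma])$. So
\[
b_j(K(\theta';\R[\Gamma]))\le b_j(K(\theta',\theta'';\R[\Delta]))=b_j(K(\theta,\theta';\R[\Delta]))\le2^{n+1}g_j(P).
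\]

It remains to find the cohomology of $\Gamma$ in that of $K(\theta';\R[\Gamma])$. Here the differential is multiplication by $\sum_{w\in S}x_w\otimes p_w$, and $C=\bigoplus_j\R[\Gamma]_j\otimes\bigwedge^j\R^{n+1}$ is a direct summand. The elements $z_\sigma=\prod_{w\in\sigma}(x_w\otimes p_w)$, for $\sigma\in\Gamma$, span a copy of the cochain complex of $\Gamma$ in $C$.

Filter by the size of the support of a monomial. The graded piece of $K(\theta';\R[\Gamma])$ with support $\sigma$ is a free $\R[x_w:w\in\sigma]$-module of rank one, tensored with $\bigwedge\R^{n+1}$. Its differential is multiplication by $\sum_{w\in\sigma}x_w\otimes p_w$. These $p_w$ are linearly independent, so its cohomology is $z_\sigma\wedge\bigwedge\R^{n+1}$. The part of this lying in $\gr C$ is spanned by $z_\sigma$. Thus the inclusion of the span of the $z_\sigma$ is a quasi-isomorphism on graded pieces, and $b_j(C)=b_j(\Gamma)$.
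\end{proof}

\section{The complex $(M,D)$}\label{sec:complex}

Fix a cubical polytope $Q\subset\R^d$ with a parallel orientation.

\subsection{Edge operators}

Let $R=\R[\xi_1,\dots,\xi_d]$ be the ring of polynomial functions on $\R^d$. For a face $F$, let $\vec F$ be the linear subspace parallel to $F$, and $R_F$ the ring of polynomial functions on $\vec F$. For a vertex $v$, let $M_v$ consist of the families $(f_F)_{F\ni v}$, with $f_F\in R_F$, that are compatible under restriction.

For an edge $e=vu$ define $x_{v,e}\in M_v$ as follows. If $e\subseteq F$, its $F$-component is the linear function equal to $1$ on $u-v$ and to $0$ on the other edge vectors of $F$ at $v$. Its other components are zero. The edge vectors of $F$ at $v$ form a basis of $\vec F$, so these elements identify $M_v$ with $\R[\Delta_v]$; compare~\cite{Bil}. The coordinate functions become
\[
\xi_i=\sum_{e=vu}(u-v)_i\,x_{v,e}.
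\]
These are the forms $\theta_i$ of Section~\ref{sec:koszul} for the tangent cone of $Q$ at $v$, which is a cone over $Q/v$. Therefore the graded $R$-module $M=\bigoplus_vM_v$ satisfies
\begin{equation}\label{eq:KM}
b_j(K(\xi;M))=\gsc_j\qquad(0\le j<\dhalf).
\end{equation}
For a face $G\ni v$ we write $x_{v,G}$ for the product of the $x_{v,e}$ over the edges $e$ of $G$ at $v$.

For a directed edge $e\colon v\to u$ define $X_e\colon M_v\to M_u$ by
\[
(X_ef)_F=\begin{cases}(x_{u,e})_F\cdot f_F,&e\subseteq F;\\ 0,&e\not\subseteq F.\end{cases}
\]
This family is compatible, because $x_{u,e}$ vanishes on the faces at $u$ that do not contain $e$. Extend $X_e$ by zero to $M$. It is $R$-linear of degree $1$.

For a directed path $\gamma=(e_1,\dots,e_m)$ from $v$ to $w$, put $X_\gamma=X_{e_m}\cdots X_{e_1}$. If $\gamma$ lies in no face, then $X_\gamma=0$. Otherwise $v$ and $w$ are the source and sink of an $m$-face $G$, and we claim that there is a real $c_\gamma\ne0$ with
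\begin{equation}\label{eq:path}
(X_\gamma f)_F=\begin{cases}c_\gamma\,(x_{w,G})_F\cdot f_F,&G\subseteq F;\\ 0,&G\not\subseteq F.\end{cases}
\end{equation}
Indeed, let $F\supseteq G$, and let $F_i$ be the facet of $F$ containing the head of $e_i$ but not its tail. The factor contributed by $e_i$ is a linear function with kernel $\vec F_i$. We have $w\in F_i$, so this factor is a nonzero multiple of $x_{w,e_i'}$, where $e_i'$ is the edge of $G$ at $w$ not in $F_i$. The ratio can be read off on $\vec G$, so it does not depend on $F$.

\begin{lemma}\label{lem:scale}
There are nonzero multiples $Y_e$ of the $X_e$ such that, in each square, the two directed paths $\gamma,\gamma'$ from source to sink satisfy $Y_\gamma=-Y_{\gamma'}$.
\end{lemma}
\begin{proof}
Define a cellular $2$-cochain $\omega$ on $\partial Q$, with values in the multiplicative group $\R^\times$, by $\omega(G)=-c_\gamma/c_{\gamma'}$, where the square $G$ is oriented so that $\partial G=\gamma-\gamma'$.

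In a $3$-face, arrange the six directed paths from source to sink in a cycle $\gamma_1,\dots,\gamma_6,\gamma_7=\gamma_1$, so that $\gamma_i-\gamma_{i+1}$ is the boundary of an oriented square $G_i$. The $G_i$ form the oriented boundary of the $3$-face. By~\eqref{eq:path}, $\omega(G_i)=-c_{\gamma_i}/c_{\gamma_{i+1}}$, and the product of these six numbers is $1$. So $\omega$ is a cocycle.

Since $d\ge4$, we have $H^2(\partial Q;\R^\times)=0$. Write $\omega$ as the coboundary of a $1$-cochain $a$, and put $Y_e=a(e)^{-1}X_e$.
\end{proof}

Put $D=\sum_eY_e$. Then $D^2$ is the sum of the $Y_\gamma$ over all directed paths of length two. Paths lying in no face contribute zero, and the others cancel in pairs. So $D$ is an $R$-linear differential of degree $1$ on $M$.

\subsection{Computing the cohomology}

\begin{proposition}\label{prop:cohomology}
For all $j\ge0$, we have $b_j(M,D)=\mu_j$.
\end{proposition}
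\begin{proof}
Let $1_v$ be the unit of $M_v$. For a face $G$ with source $v$ and sink $w$, put $z_G=Y_\gamma1_v$, where $\gamma$ is a directed path in $G$ from $v$ to $w$. By~\eqref{eq:path}, $z_G$ is a nonzero multiple of $x_{w,G}$. Choosing $\gamma$ amounts to ordering the edges of $G$ at $v$, and by Lemma~\ref{lem:scale} the element $z_G$ is alternating in this order. The nonzero terms of $Dz_G$ correspond to the faces with source $v$ that have $G$ as a facet. Hence the $z_G$ span a subcomplex $Z\cong\bigoplus_v\Delta_v[U_v]$. We show that $Z\hookrightarrow M$ is a quasi-isomorphism.

Let $M^{(m)}$ consist of the elements whose components vanish on all faces of dimension less than $m$. As $D$ acts face by face, these are subcomplexes, and
\[
M^{(m)}/M^{(m+1)}=\bigoplus_{\dim G=m}N_G,\qquad N_G=\bigoplus_{u\text{ a vertex of }G}x_{u,G}\,R_G,
\]
where each $N_G$ is a subcomplex.

Fix $G$, and label its vertices by the subsets $I\subseteq[m]$, with the source $v$ labeled $\emptyset$. Let $\ell_i$ and $\ell_i'$ be linear functions on $\vec G$ whose kernels are parallel to the facets $\{i\notin I\}$ and $\{i\in I\}$, respectively. Up to a nonzero scalar, $x_{I,G}=\prod_{i\notin I}\ell_i\prod_{i\in I}\ell_i'$ on $\vec G$.

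Let $\gamma_I$ be the path from $v$ to $I$ that adds elements in increasing order. The $G$-component of $Y_{\gamma_I}1_v$ is a nonzero multiple of $\prod_{i\in I}\ell'_i$. Therefore the elements
\[
y_I=\Big(\prod_{i\notin I}\ell_i\Big)\,(Y_{\gamma_I}1_v)_G
\]
form an $R_G$-basis of $N_G$, and Lemma~\ref{lem:scale} gives
\[
Dy_I=\sum_{i\notin I}(-1)^{|\{l\in I\,:\,l>i\}|}\,\ell_i\,y_{I\cup\{i\}}.
\]
Thus $N_G$ is, up to a shift, the Koszul complex of $R_G$ on $\ell_1,\dots,\ell_m$. These forms are coordinates on $\vec G$, so the cohomology of $N_G$ is one-dimensional and spanned by $y_{[m]}$. This is the image of $\pm z_G$. The inclusion $Z\hookrightarrow M$ is therefore a quasi-isomorphism on the graded pieces of a finite filtration, and the claim follows.
\end{proof}

\section{The cone $\Cor_d$}\label{sec:cone}

\begin{proposition}\label{prop:bound}
For every parallel orientation of $Q$ and every $0\le j<\dhalf$,
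\[
\gc_{j+1}\ \ge\ -2^d\min\{\mu_j,\mu_{j+1}\}.
\]
\end{proposition}
\begin{proof}
Grade $T=M\otimes\bigwedge\R^d$ by the degree in $M$, and define
\[
\partial(f\otimes\alpha)=(-1)^{\deg\alpha}\,Df\otimes\alpha+\sum_{i=1}^d\xi_if\otimes\varepsilon_i\wedge\alpha.
\]
Since $D$ is $R$-linear and $D^2=0$, we have $\partial^2=0$. We filter $T$ in two ways.

The first term of $\partial$ raises $\deg f-\deg\alpha$, and the second preserves it. Filtering by this difference gives $\gr T=K(\xi;M)$. By Lemma~\ref{lem:filter} and~\eqref{eq:KM},
\[
\chi_j(T)\le\chi_j(\gsc).
\]

The first term of $\partial$ preserves $\deg\alpha$, and the second raises it. Filtering by $\deg\alpha$ gives $2^d$ copies of $(M,\pm D)$. By Lemma~\ref{lem:filter}, Proposition~\ref{prop:cohomology} and Lemma~\ref{lem:morse},
\[
\chi_j(T)\ \ge\ 2^d\chi_j(\mu)-2^d\min\{\mu_j,\mu_{j+1}\}\ \ge\ (-1)^j2^d-2^d\min\{\mu_j,\mu_{j+1}\}.
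\]
Now compare the two estimates and use~\eqref{eq:gc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a parallel orientation. Proposition~\ref{prop:bound}, with $j=k-1$ and with $j=k$, shows that $\gc_k$ and $\gc_{k+1}$ are both at least $-2^d\mu_k$. Since $k<(d-1)/2$, Lemma~\ref{lem:induced}(c) applies to every vertex figure, and
\[
\mu_k=\sum_vb_k(\Delta_v[U_v])\le2^d\sum_vg_k(Q/v)=2^d(\gc_k+\gc_{k+1}).
\]
The resulting inequalities are homogeneous and linear, so they hold on all of $\Cor_d$. They are the inequalities defining $\A_d(\lambda_d)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:faces}]
If $x_k+x_{k+1}=0$, both terms are nonnegative by Theorem~\ref{thm:main}, so both vanish.

For the second statement put $r=\dhalf$. Add up the functionals $x_j+x_{j+1}$ with $1\le j<r$ and $j\ne k-1,k$. Add also $x_1$ if $k\ne1$, and $x_r$ if $d$ is odd and $k\neq r$. Each summand is nonnegative on $\Cor_d$, by~\eqref{eq:known} and~\cite{BB,Klee}, and vanishes at $e_k$. If the sum vanishes at $x\in\Cor_d$, the first statement gives $x_i=0$ for all $i\ne k$, unless $d$ is even and $k=r-1$.
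\end{proof}

\section{Singular edges}\label{sec:singular}

We now prove Theorem~\ref{thm:singular}. Put $j=k-1$.

Reversing all the edges of a zone keeps an orientation parallel. Start from a parallel orientation, and reverse each zone independently with probability $1/2$. Given the result and a number $t\in[0,1]$, choose at each vertex $v$ a random set $S_v$ of edges at $v$. Edges are included independently, with probability $(1+t)/2$ if they leave $v$ and $(1-t)/2$ if they enter $v$. Define the polynomial
\[
\Phi(t)=\E\sum_v\chi_j(\Delta_v[S_v]).
\]
At $t=1$ we have $S_v=U_v$, and at $t=0$ each $S_v$ is uniformly distributed. So Lemma~\ref{lem:morse} gives $\Phi(1)\ge(-1)^j$, and Lemma~\ref{lem:induced}(a) gives $2^d\Phi(0)\le\chi_j(\gsc)$. By~\eqref{eq:gc},
\begin{equation}\label{eq:ends}
\gc_k\ \ge\ -2^d\big(\Phi(1)-\Phi(0)\big).
\end{equation}

\begin{lemma}\label{lem:derivative}
For $0\le t\le1$,
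\[
\Phi'(t)\le2^{1-d}\sum_{e\ \mathrm{singular}}2^{s(e)}g_j(Q/e).
\]
\end{lemma}
\begin{proof}
Let $e$ be an edge at $v$, and $S$ a set of other edges at $v$. Write $\Delta_e[S]$ for the subcomplex induced on those elements of $S$ that are vertices of $\Delta_e$. In the cochain complex of $\Delta_v[S\cup\{e\}]$, the faces containing $e$ span a copy of $\Delta_e[S]$ shifted by one. The quotient is $\Delta_v[S]$. The long exact sequence gives
\begin{equation}\label{eq:increment}
\chi_j(\Delta_v[S\cup\{e\}])-\chi_j(\Delta_v[S])=\chi_{j-1}(\Delta_e[S])-\kappa_{v,e}(S),
\end{equation}
where $\kappa_{v,e}(S)$ is the rank of the connecting map out of degree $j$. In particular $0\le\kappa_{v,e}(S)\le b_j(\Delta_e[S])$.

First fix the orientation. In the derivative with respect to $t$, an edge $e\colon v\to u$ contributes half the expected increment~\eqref{eq:increment} at $v$, minus half the expected increment at $u$. A square containing $e$ has one other edge at $v$ and one at $u$. These are opposite, so the first leaves $v$ exactly when the second leaves $u$. Hence $S_v$ and $S_u$ induce the same distribution on the vertex sets of $\Delta_e$, and the terms $\chi_{j-1}(\Delta_e[S])$ cancel. The contribution of $e$ is therefore
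\begin{equation}\label{eq:contribution}
\tfrac12\Big(\E\,\kappa_{u,e}(S_u\setminus\{e\})-\E\,\kappa_{v,e}(S_v\setminus\{e\})\Big).
\end{equation}

Now average over the orientation. The two expectations in~\eqref{eq:contribution} depend only on the directions of the other edges at $u$ and $v$. If $e$ is not singular, reversing its zone leaves those directions unchanged and exchanges the head and tail of $e$. So the average of~\eqref{eq:contribution} is zero.

If $e$ is singular, the average is at most $\frac12\E\,b_j(\Delta_e[S])$, where $S$ is the induced random vertex set of $\Delta_e$. Let $N$ be the number of squares containing $e$, and choose one of them for each of the $N-s(e)$ second zones. The chosen squares belong to $S$ independently, each with probability $1/2$. So every value of $S$ has probability at most $2^{s(e)}\cdot2^{-N}$. Since $j\le(d-2)/2$, Lemma~\ref{lem:induced}(b) applies to $Q/e$ and gives
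\[
\tfrac12\,\E\,b_j(\Delta_e[S])\le\tfrac12\cdot2^{s(e)}\cdot2^{2-d}\,g_j(Q/e).\qedhere
\]
\end{proof}

Integrating over $t$ and substituting in~\eqref{eq:ends} proves the inequality of Theorem~\ref{thm:singular}. If every singular edge has a stacked figure, its right-hand side vanishes for $k\ge3$. The entries $\gc_1$ and $\gc_2$ are nonnegative by~\cite{BB} and~\cite{Fol}, and this proves the last statement of the theorem.

\section{Concluding remarks}\label{sec:remarks}

\subsection{The constant}

The constant $4^d$ is a product of two factors $2^d$. One comes from Lemma~\ref{lem:induced}(c). It disappears if one uses instead the quantitative lower bound theorem of~\cite{Adip}, which gives $b_j(\Delta[S])\le g_j(P)$.

The other comes from the second filtration in the proof of Proposition~\ref{prop:bound}, where we allowed the largest possible cancellation between degrees $j$ and $j+1$. The proof gives $\gc_{j+1}\ge0$ whenever this cancellation is at most $2^d\big(\chi_j(\mu)-(-1)^j\big)$. We have no such bound in general.

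\begin{question}
Is there a $\lambda<1$, independent of $d$, such that $\Cor_d\subseteq\A_d(\lambda)$?
\end{question}

\subsection{Polytopes that are not edge-orientable}

A generic linear functional orients the edges of any cubical polytope, but it may split a square into directed paths of lengths one and three. A directed path of length two in such a square has no partner to cancel it in $D^2$. The same squares break the cancellation in Lemma~\ref{lem:derivative}. The following weak form of the conjecture therefore remains open.

\begin{question}
For each $d$, is there a $\lambda<1$ such that $\C_d\subseteq\A_d(\lambda)$?
\end{question}

\end{document}
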